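\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\title{On the independence of the bounds for the Bennequin invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bennequin invariant of a Legendrian knot is bounded in terms of the slice genus, of the HOMFLY polynomial and of the Kauffman polynomial. We show that these three bounds are completely independent, in every positive genus. More precisely, every non-trivial knot is concordant to a knot with the same genus and Seifert form whose two polynomials are prescribed up to any given order in the framing variable, subject only to the classical constraints. In particular, both polynomial bounds are arbitrarily far from sharp for ribbon knots of genus one.
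\end{abstract}

\maketitle

\section{Introduction}

Let $l$ be a Legendrian knot of topological type $K$ in the standard contact $\mathbb R^3$, with Bennequin invariant $tb(l)$ and rotation number $rot(l)$. With the sign conventions of Ferrand \cite{Fe}, the classical bounds read:
\begin{itemize}
\item[a)] $tb(l)+|rot(l)|\le 2g_4(K)-1$,
\item[b)] $tb(l)+|rot(l)|\le e_P(K)$,
\item[c)] $tb(l)\le e_Y(K)$.
\end{itemize}
Here $g_4$ is the slice genus, and $e_P$, $e_Y$ are the least degrees in the framing variable $a$ of the HOMFLY polynomial $P$ and of the Kauffman polynomial $Y$. We write $g_3$ for the genus.

Ferrand showed that $e_P-2g_4$ is unbounded in both directions and that $e_P<e_Y$ can occur, so that b) and c) are not sharp. Our aim is to determine all the relations between these invariants.

Let $\hat P$ and $\hat Y$ be the polynomials normalized to be $1$ on the unknot. It is classical that $\hat P\in\Z[a^{\pm2},z^2]$, that $\hat Y\in\Z[a^{\pm2},az]$, and that they agree at $z=0$ \cite[Chapter 16]{Li}. Their lowest terms obey no other rule, even when the genus and the concordance class are fixed.

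\begin{theorem}
Let $K_0$ be a non-trivial knot. Let $F\in\Z[a^{\pm2},z^2]$ and $G\in\Z[a^{\pm2},az]$ agree at $z=0$. For every integer $N$ there is a knot $K$ such that:
\begin{itemize}
\item[1)] there is a ribbon concordance from $K_0$ to $K$;
\item[2)] $g_3(K)=g_3(K_0)$, and the two knots bound surfaces of this genus with the same Seifert form;
\item[3)] $\hat P(K)-F$ and $\hat Y(K)-G$ contain only powers $a^i$ with $i\ge N$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{geo}
A quadruple of integers $(g_3,g_4,e_P,e_Y)$ is realized by a non-trivial knot if and only if $g_3\ge1$, $0\le g_4\le g_3$, and $e_P$ is odd.
\end{corollary}

The proof modifies the bands of a Seifert surface by long twisted fingers. As the twisting grows, the effects of the fingers on $(\hat P,\hat Y)$ converge $a$-adically and become additive (Section \ref{fingers}). The effect of one finger can be multiplied by the value of a tangle (Section \ref{bands}), and sums of such values are dense in a ring of Laurent series (Section \ref{sums}). The possible effects therefore form an ideal. Three computations show that it is the unit ideal (Section \ref{three}).

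\section{Known results}

\subsection{Inequalities}

\begin{itemize}
\item Inequality a) is Rudolph's refinement \cite{Ru2} of Bennequin's inequality \cite{Be}. Inequality b) follows from the work of Morton \cite{Mo} and Franks--Williams \cite{FW}; see \cite{FT}.

\item Inequality c) goes back to Rudolph \cite{Ru1} and is proved in \cite{CG,Ta}. Ferrand \cite{Fe} derived it from b). Ng \cite{Ng} gave a common proof of b), c) and several homological bounds.

\item Concordance invariants from Floer and Khovanov homology give improvements of a) \cite{Pl,Sh}.
\end{itemize}

\subsection{Non-sharpness}

\begin{itemize}
\item Besides the examples of \cite{Fe}, some torus knots show that c) is not sharp \cite{EH}. Rutherford \cite{Rut} characterized equality in c) by the existence of a ruling.

\item Morton asked whether $e_P\le 2g_3-1$; the question is recalled in \cite{Fe}. This holds for homogeneous knots \cite{Cr1}, but Stoimenow \cite{St1} found counterexamples. The problem of finding slice knots with $e_P>-1$ is mentioned in \cite{St2}.

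\item Connected sums of the examples in \cite{Fe,St1} have large defects, but also large genus. They do not decide whether $e_P$ or $e_Y$ is bounded above on the knots of a given genus.
\end{itemize}

\subsection{Prescribed terms}

\begin{itemize}
\item Kawauchi \cite{Ka} constructed infinitely many links sharing with a given link any finite number of lowest HOMFLY coefficients in the other variable $z$. Cromwell \cite{Cr2} showed that the gap between the two lowest powers of the framing variable can be arbitrarily large.

\item We use throughout the known idea that powers of a full twist converge to a projector. For the Jones polynomial, see Rozansky \cite{Ro}.
\end{itemize}

\section{Knot polynomials}

Put $z=t-t^{-1}$ and $\FF=\mathbb Q(t)((a))$. All limits are $a$-adic. Diagrams have the blackboard framing, $\sigma$ is the positive braid generator, and $e$ is a cap followed by a cup. In both skein theories a positive curl is a factor $a$ and a disjoint circle is a factor $\delta$:
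\begin{align*}
&\text{HOMFLY (parallel strands):}&\sigma-\sigma^{-1}&=z,&\delta&=\delta_P=(a-a^{-1})/z,\\
&\text{Kauffman:}&\sigma-\sigma^{-1}&=z(1-e),&\delta&=\delta_Y=\delta_P+1.
\end{align*}
A link diagram $L$ of writhe $w$ evaluates to a scalar $\langle L\rangle$, and $a^{-w}\langle L\rangle$ is $P(L)$ or $Y(L)$. Thus $\hat P=P/\delta_P$ and $\hat Y=Y/\delta_Y$ have least degrees $e_P+1$ and $e_Y+1$.

We often treat both theories together by means of pairs, with the HOMFLY component first. Let $\cR_P$ and $\cR_Y$ be the closures of $\Z[a^{\pm2},z^2]$ and $\Z[a^{\pm2},az]$ in $\FF$, and put
$$\cR=\{(F,G)\in\cR_P\times\cR_Y\ :\ F=G\text{ at }z=0\}.$$
This ring contains $(\hat P,\hat Y)(K)$ for every knot $K$. We need the following standard facts.

\medskip

{\bf (S1)} For a link with components $K_1,\dots,K_n$, the polynomial $z^nP$ lies in $\Z[a^{\pm1},z^2]$. At $z=0$ it is a power of $a$ times $(a-a^{-1})^n\prod\hat P(K_i)|_{z=0}$ \cite{LM}.

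\medskip

{\bf (S2)} For each matching of the boundary points of a disc (respecting orientations in the HOMFLY case), choose a diagram of arcs without self-crossings, any two crossing at most once. These diagrams form a basis of the skein module \cite{Tu,MW}. A tangle without closed components has coordinates in $\Z[a^{\pm1},z]$. At $z=0$ only the coordinate of its own matching survives. It equals $a^w\prod\hat P(K_i)|_{z=0}$, where the $K_i$ are the knot types of the arcs and $w$ is the sum of their writhes.

The last assertions come from the usual reduction to descending diagrams. A smoothing costs a factor $z$ and creates at most one closed component, and it creates none at a crossing of distinct components. Note also that the relations are homogeneous modulo $2$ if $a$, $z$ and each crossing count as odd. The HOMFLY relations are also homogeneous if $z$, each closed component, and each matching which is an odd permutation count as odd.

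\medskip

{\bf (S3)} The two skein categories over $\FF$, completed by sums and images of idempotents, are semisimple ribbon categories \cite{Br,We,BB}. The simple objects $\mu$ are indexed by pairs of partitions (HOMFLY) or by partitions (Kauffman). Only the unit $\one$ has size $|\mu|=0$, and an even number of strands contains only even sizes. The full twist $\theta$, which includes the twisting of framings, acts on $\mu$ by
$$\theta_\mu=a^{|\mu|}t^{2c(\mu)},$$
where $c(\mu)$ is the sum of the contents of the cells. Hence, on any object,
\begin{equation}\label{limit}
\lim_{M\to\infty}\theta^M=E,
\end{equation}
where $E$ is the projector onto the $\one$-isotypic part. The square of the braiding acts on $\nu\subset\lambda\otimes\mu$ by $\theta_\nu/\theta_\lambda\theta_\mu$.

\medskip

{\bf (S4)} In the Kauffman theory the simple objects are self-dual, and the dimension $d_\mu$ is a product over the cells of $\mu$ (Wenzl's formula \cite{We,BB}). A cell with hook length $k$ contributes $(at^i-a^{-1}t^{-i})/(t^k-t^{-k})$ for some integer $i$, plus $1$ if the cell is diagonal.

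\section{Bands and vertices}\label{bands}

We draw an oriented surface $\Sigma$ with discs and flat bands, the bands being allowed to cross. The diagram of its boundary has writhe zero, so it evaluates to $\langle\Sigma\rangle=(P,Y)(\partial\Sigma)$. We write $\beta$ for the positive crossing of two bands.

If $V$ denotes one strand, a band carries the object $W=V\otimes V^*$. It splits as $\one\oplus A$ in the HOMFLY theory, and as $\one\oplus S\oplus\Lambda$ in the Kauffman theory, with $S=(2)$ and $\Lambda=(1,1)$. To \emph{colour} a band is to insert the projector onto a summand. We have
$$\pi_A=1-e/\delta,\qquad \pi_S\equiv\frac{\sigma+t^{-1}}{t+t^{-1}}\pmod{\FF e}.$$
A crossing of the two edges of the band acts by $t_S=t$ on $S$ and by $t_\Lambda=-t^{-1}$ on $\Lambda$. On $A$ we have $\sigma^2=1$, because $\sigma^2=1-za^{-1}e$ on antiparallel strands. The involution $t\mapsto-t^{-1}$, denoted by a bar, fixes $a$ and $z$ and exchanges $S$ and $\Lambda$. The dimensions are
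\begin{equation}\label{dim}
d_A=\delta_P^2-1,\qquad d_S=\delta_P\Big(1+\frac{at-a^{-1}t^{-1}}{t^2-t^{-2}}\Big),\qquad d_\Lambda=\overline{d_S}.
\end{equation}

For $\lambda\in\{A,S,\Lambda\}$ put $\cV_\lambda=\Hom(\one,\lambda^{\otimes3})$. Let $y$ be the \emph{vertex}, a flat disc with three coloured legs. A \emph{band tangle} consists of two flat bands with, altogether, two lower and two upper ends. When coloured by $\lambda$, it acts on $\cV_\lambda$ through the first two legs. It is a \emph{string tangle} if both bands go from bottom to top.

\begin{lemma}\label{vertex}
For $\lambda,\mu\in\{S,\Lambda\}$, the space $\Hom(\one,\lambda\otimes\lambda\otimes\mu)$ has basis $y$, and $\beta y=a^{-1}t_\mu t_\lambda^{-2}y$. The space $\cV_A$ has basis $y,\beta y$. On it $\beta^2=a^{-2}$, and $\beta$ commutes with all band tangles. Cyclic rotation of the legs acts trivially on each $\cV_\lambda$.
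\end{lemma}

\begin{proof}
The projector $(1-e/\delta)^{\otimes3}$ kills exactly the span of the matchings which join the two ends of some leg. Let a prime denote reversal of all orientations. The remaining basis diagrams can be taken to be $(\sigma^i\otimes\sigma^j\otimes\sigma^k)y$ with $i,j,k\in\{0,1\}$ in the Kauffman case, and $y$, $\sigma^{\otimes3}y'$ in the HOMFLY case. Turning the disc over gives
$$\beta y=a^{-1}(\sigma^{-1}\otimes\sigma^{-1}\otimes\sigma)y'.$$
This proves the Kauffman statements.

On $\cV_A$ consider the involution $\kappa(\xi)=\sigma^{\otimes3}\xi'$. It commutes with rotation. It also commutes with band tangles, since the crossings $\sigma$ slide along bands and cancel in pairs. As $\kappa y=a\beta y$, we get $\kappa=a\beta$. Rotation fixes $y$, hence also $\kappa y$.
\end{proof}

Let $h=\beta^{-1}$, acting on $\cV_A$ and on $\cV_S$. Thus $h^2=a^2$ on $\cV_A$ and $h=at$ on $\cV_S$. In both cases $h^2=\theta_\lambda$. By Lemma \ref{vertex}, a band tangle $X$ acts on $\cV_A\times\cV_S$ by an element $x(X)$ of the commutative ring $\FF[h]\times\FF$. This ring has the closed subring
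$$\cK=\cO((h)),\qquad \cO=\{(F,G)\in\Z[z^2]\times\Z[t^{\pm2}]\ :\ F|_{z=0}=G|_{t=1}\},$$
and $\cR\subset\cK$. Define elements of $\cO$ by
$$r=(1,t^{-2}),\qquad u=\big(z^2,z^2(1+t^{-2})\big),\qquad v=u+r.$$
Put $d=(d_A,d_S)$ and $U=(h^2d)^{-1}$. By \eqref{dim},
$$U=\Big(\frac{z^2}{(1-h^2)^2-z^2h^2},\ \frac{z^2(1+t^{-2})}{(1-t^{-2}h^2)(1-(t^2-t^{-2})h-h^2)}\Big).$$
In particular $U\in u(1+h\cO[[h]])$.

Let $X_m$ be $\beta^m$ rotated by a quarter turn. For odd $m$ it is a string tangle. For even $m$ it consists of a lower arc and an upper arc, each without self-crossings.

\begin{lemma}\label{values}
\begin{itemize}
\item[(i)] For a string tangle $X$ we have $x(X)\in\cK$. At $t=1$, $x(X_3)=2h-h^{-1}$.
\item[(ii)] $\lim_{m\to\infty}h^{2m-2}x(X_m)=U$.
\item[(iii)] The components of $U'=h^2x(X_2)$ are $(1+z^2)(1-h)(1-h^2)$ and
$$(1-h)\big((t^2-1+t^{-4})-(t^2-t^{-2})h-(t^{-2}-1+t^4)h^2\big).$$
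In particular $U'\in v+h\cO[h]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The boundary of $Xy$ is a tangle with an even number of crossings and no closed component. Expand it in the basis used in Lemma \ref{vertex}. Both HOMFLY matchings are $3$-cycles, and $\kappa=ah^{-1}$. So, by (S2), the components of $x(X)$ lie in $\Z[z^2,h^{\pm1}]$ and $\Z[t^{\pm2},h^{\pm1}]$. At $t=1$ both equal $h^w\prod\hat P(K_i)|_{a=h,\,z=0}$. For $X_3$, two arcs are trivial and the third is a positive trefoil, which gives $h^3(2h^{-2}-h^{-4})$.

(ii) On $\lambda\otimes\lambda$, the operator $\theta_\lambda\beta$ fixes the cup, and its square is the full twist. By \eqref{limit},
\begin{equation}\label{cut}
(\theta_\lambda\beta)^m\longrightarrow E=d_\lambda^{-1}\,\mathrm{cup}\circ\mathrm{cap}.
\end{equation}
A quarter turn gives $h^{2m}x(X_m)\to1/d$.

(iii) Let $\lambda$ be $A$ or $S$. Given $T\in\End(\lambda\otimes V)$, bend the two ends of $V$ to the right, so that they form a third leg, and colour it by $\lambda$. Write the result as $\phi(T)y$. Thus $\phi(1)=0$ and $\phi(e_2)=1$.

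Let $J=\sigma_2\sigma_1^2\sigma_2\in\End(\lambda\otimes V)$ and $j_n=\phi(J^n)$. Let $\cl$ denote closure of the last strand, and let $\omega$ be the scalar $\cl(J)$. It does not depend on the orientation of that strand. On $\lambda\otimes W$ we have $\beta^2=J\sigma_3J\sigma_3^{-1}$, and
$$\cl(\beta^2)=\omega J,\qquad \cl(\beta^2e_3)=1,\qquad \cl(\beta^2\sigma_3)=aJ^2,$$
the last identity being for the Kauffman theory. In $X_2y$, two legs of $y$ are joined into a loop round the upper band. Hence $x(X_2)=\phi\big(\cl(\beta^2(1\otimes\pi_\lambda))\big)$, that is,
\begin{equation}\label{xtwo}
x(X_2)=\Big(\omega j_1,\ \frac{t^{-1}\omega j_1+aj_2}{t+t^{-1}}\Big).
\end{equation}

In the HOMFLY theory $J=1-za^{-1}e_2+z\sigma_1\sigma_2\sigma_1$, and $\phi(\sigma_1\sigma_2\sigma_1)=\kappa$. Therefore
$$j_1=za^{-1}(h-1),\qquad\omega=\delta_P(1+z^2).$$

In the Kauffman theory we use $\sigma^2=1+z\sigma-za^{-1}e$ and $\sigma_2e_1\sigma_2=\sigma_1^{-1}e_2\sigma_1^{-1}$. Between two projectors $\pi_S$ they give
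$$J=1+z(1+t^2)\sigma_2-za^{-1}(1+t^{-2})e_2.$$
Since $\phi(\sigma_2)=t^{-1}$, we obtain
$$j_1=(t^2-t^{-2})(1-h^{-1}),\qquad \omega=\delta_Y+za(1+t^2)-za^{-1}(1+t^{-2}).$$
Taking the mirror image inverts $a$ and $t$, so $j_{-1}=hj_1$. On $S\otimes V=(3)\oplus(2,1)\oplus(1)$ the eigenvalues of $J$ are $t^4$, $t^{-2}$, $h^{-2}$. The resulting cubic relation, with $j_0=0$, gives
$$j_2=(t^4+t^{-2}+h^{-2}+t^2h^{-1})j_1.$$
Substitution in \eqref{xtwo} gives the stated formulas.
\end{proof}

\section{Sums of values of tangles}\label{sums}

Call \emph{elementary} a product of factors $x(X)$, where each $X$ is a string tangle or $X_2$. Let $\cB\subset\cK$ be the closure of the set of finite sums of elementary elements. It is stable under sums and products, and it contains $0$, $h^{\pm1}$, $U$ and $U'$. Subtraction is not allowed in this definition, because fingers can only be added.

\begin{proposition}\label{dense}
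$\cB=\cK$.
\end{proposition}

\begin{proof}
The letters $\varepsilon,\varepsilon'$ denote power series in $h$ with constant term $1$ over the coefficient ring at hand.

\medskip

\emph{Step 1: it suffices to obtain $-1$.}
The ring $\Z[u,v]$ contains $r=v-u$. For $k\ge0$ it contains $(1-r)r^k$ and
$$(1-r)(u+1+r-r^2)^k=\big(0,(1-t^{-2})t^{2k}\big).$$
It also projects onto $\Z[z^2]$. Hence $\Z[u,v]=\cO$.

Let $\varphi:\cO\to\cO'$ be a surjective ring homomorphism, extended to series, and fix $\varepsilon,\varepsilon'$ over $\cO'$. Every element of $\cO'((h))$ can be written $\varepsilon\varphi(b)-\varepsilon'\varphi(b')$ with $b,b'\in\cB$. Indeed, the lowest term of the error, of degree $k$ say, is removed by adding to each of $b$ and $b'$ a suitable element of $h^k\mathbb N[U,U']$, and this process converges. Consequently:
\begin{itemize}
\item[$(*)$] if $c\in\cO'$ and $\varphi(\cB)$ contains $c\varepsilon$ and $-c\varepsilon'$, then it contains $c\,\cO'((h))$.
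\end{itemize}
We also get $\cK=\cB-\cB$, so it remains to prove that $-1\in\cB$.

\medskip

\emph{Step 2: links.}
Let $L$ be a link of $n$ closed bands, all coloured by $A$, respectively by $S$. We claim that $\langle L\rangle/d^n\in\cB$.

For $n=1$, tie $L$ into one band of the identity tangle. For $n>1$, bring two components together so that they form a cap and a cup, and replace this piece by $\beta^m$ with $m$ odd. The new link $L_m$ has $n-1$ components, and $h^{2m}\langle L_m\rangle\to\langle L\rangle/d$ by \eqref{cut}. The claim follows by induction. By \eqref{limit}, it remains true when projectors $E$ are inserted on families of parallel bands of $L$.

\medskip

\emph{Step 3: a sign in the first component.}
The closure of $E\circ(X_2\beta\otimes1)$, on three bands, has two components. Its HOMFLY value is the trace of $h^{-1}x(X_2)$ on $\cV_A$. This is twice the even part in $h$, namely $-2(1+z^2)h^{-2}(1-h^2)$. By Step 2, some element of $\cB$ has first component $-2z^4(1+z^2)\varepsilon'$. The first component of $2U^2U'$ is $2z^4(1+z^2)\varepsilon$. By $(*)$, every multiple of $2z^4(1+z^2)$ is the first component of an element of $\cB$.

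\medskip

\emph{Step 4: a sign in the second component.}
In this step only second components are written, so $r=t^{-2}$ and $u=r^{-1}(1-r)^2(1+r)$.

Take the closure of $E\circ(\beta\otimes1)$ on three bands, and let $C$ be the component formed by the first two. Insert in $C$ a number $p\ge1$ of copies of the partial closure of $E\circ\beta$. Then replace $C$ by its cable whose pattern is the closure of $\beta^n$, with $n\ge3$, and colour all bands by $S$. Since
$$S\otimes S=\one\oplus S\oplus\Lambda\oplus(4)\oplus(3,1)\oplus(2,2),$$
the value is the sum, over these six objects $\mu$, of
$$\beta_\mu^n\,(\pm\theta_\mu d_\mu)^{-p}\,\tau_\mu.$$
Here $\beta_\mu$ is the eigenvalue of $\beta$ on $\mu$, and $\tau_\mu$ is the trace of the braiding of $\mu\otimes\mu$ on $\Hom(\one,\mu\otimes\mu\otimes S)$. The sign is $+$ for $S$ and $\Lambda$.

We have $\tau_\one=0$. By Lemma \ref{vertex},
$$\beta_S=\tau_S=h^{-1},\qquad\beta_\Lambda=-rh^{-1},\qquad\tau_\Lambda=r^{-2}h^{-1}.$$
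Put $Q=\Z[t^{\pm1}][[a]]$. By \eqref{dim},
$$\frac{\theta_Sd_S}{\theta_\Lambda d_\Lambda}=r^{-1}\,\frac{1-at(t^2-t^{-2})-a^2t^2}{1-at^{-1}(t^2-t^{-2})-a^2t^{-2}}\ \in\ r^{-1}+a(1-r^2)Q.$$

Suppose now that $|\mu|=4$. By the last assertion of (S3), $\beta_\mu$ is $\pm$ a power of $t$, and $\tau_\mu\in a^{-3}Q$. Each of the three diagrams has two even hook lengths, so $(\theta_\mu d_\mu)^{-1}\in u^2Q$ by (S4). The ratio of the term of $\mu$ to that of $S$ thus lies in $a^{n-2}u^pQ\subset a(1-r^2)Q$.

Altogether the value is
$$h^{-n-1}U^p\big(1+(-1)^nr^{n-p-2}+\rho\big),\qquad\rho\in a(1-r^2)Q.$$
For $(n,p)=(4,1)$, $(5,2)$, $(3,2)$, the last factor is respectively $1+r$, $1-r$, $1-r^{-1}$, times an element of $1+aQ$. Now $(1+r)(1-r)(1-r^{-1})=-u$. By Step 2, some element of $\cB$ has second component $-u^k\varepsilon'$, for some $k$. Compare it with $U^k$. By $(*)$, every multiple of $u^k$ is the second component of an element of $\cB$.

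\medskip

\emph{Step 5: conclusion.}
Apply $(*)$ with $c=1$ to three homomorphisms $\cO\to\Z$:
\begin{itemize}
\item evaluation at $t=1$, where $h\,x(X_3)$ has constant term $-1$;
\item evaluation of the first component at $z^2=-1$, where $U$ has constant term $-1$;
\item evaluation of the second component at $t^2=-1$, where $U'$ has constant term $-1$.
\end{itemize}
Each of them therefore kills some element of $1+\cB$. The set $1+\cB$ also contains $2$, and it is stable under products. So it has an element whose first component is a multiple of $2z^4(1+z^2)$, and an element whose second component is a multiple of $u^k$.

Adding elements of $\cB$ given by Steps 3 and 4, we find in $1+\cB$ an element with zero first component and one with zero second component. Their product is $0$. Hence $-1\in\cB$.
\end{proof}

\section{Fingers}\label{fingers}

Let $\Sigma$ be a Seifert surface of genus $g\ge1$ for a knot. Present it as a disc with bands $b_1,\dots,b_{2g}$, whose feet are numbered $1,\dots,4g$ round the disc, with $b_i$ joining the feet $i$ and $2g+i$.

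Take an unknotted, untwisted annulus $O$ in a ball disjoint from $\Sigma$. Join it to some $b_i$ by a flat band, the \emph{stem}, which may be knotted and linked in any way. Slit the stem lengthwise, continuing the cut across $b_i$ and across $O$. The band $b_i$ now runs along the stem, goes round $O$ and comes back. We call this detour a \emph{finger}. When there are several fingers, their annuli lie in disjoint balls.

\begin{lemma}\label{ribbon}
If $\Sigma'$ is obtained from $\Sigma$ by fingers, it has the same genus and Seifert form, and there is a ribbon concordance from $\partial\Sigma$ to $\partial\Sigma'$.
\end{lemma}

\begin{proof}
Only the embedding of the bands changes. The two halves of a stem are antiparallel, so they contribute nothing to linking numbers, and neither do the annuli. Replacing a piece of each finger by a cap and a cup of bands amounts to two saddle moves per finger on the boundary. The result is isotopic to the split union of $\partial\Sigma$ and a trivial link with two components per finger.
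\end{proof}

Let $\cS\subset\cR$ be the closure of the set of pairs $(\hat P,\hat Y)(\partial\Sigma')$ for these surfaces $\Sigma'$. We shall prove that $\cS=\cR$.

Fix a small ball $B_i$ round a short middle piece of each $b_i$. A \emph{chord} is a flat band $\gamma$ attached to edges of bands of $\Sigma$ at two trivalent vertices $o,o'$. It crosses some of the balls $B_i$, once each and parallel to $b_i$, and avoids the others. We require that it cross $B_1$. Let $k(\gamma)$ be the number of balls crossed, and call the corresponding bands \emph{crossed}. In each of these balls, replace the two parallel bands of $\Sigma\cup\gamma$ by a cap and a cup. Call the resulting surface $\Sigma^\gamma$.

Joining the legs of two vertices in the plane defines a non-degenerate pairing $(\ ,\ )$ on $\cV_\mu$. Let $(y_\alpha)$, $(y^\alpha)$ be dual bases. An element $f\in\cK$ acts on $\cV_A$ and $\cV_S$, and we let it act on $\cV_\Lambda$ by the conjugate of its second component. For $f=x(X)$ this is the action of $X$.

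In $\Sigma^\gamma$, colour by $\mu$ all parts of $\gamma$, of the crossed bands, and of the bands containing $o$ and $o'$. Let $\langle\Sigma^\gamma;\xi,\xi'\rangle$ be the value obtained with $\xi,\xi'\in\cV_\mu$ placed at $o,o'$. Put
$$\Psi_\gamma(f)=\sum_\mu d_\mu^{\,1-k(\gamma)}\sum_\alpha\langle\Sigma^\gamma;y^\alpha,fy_\alpha\rangle,$$
where $\mu=A$ in the first component and $\mu\in\{S,\Lambda\}$ in the second.

\begin{proposition}\label{ideal}
There is an ideal $I$ of $\cR$ with $(\hat P,\hat Y)(\partial\Sigma)+I\subset\cS$, such that for every chord $\gamma$ and every $f\in\cK$:
\begin{itemize}
\item[(i)] if $o$ and $o'$ lie on crossed bands, then $\Psi_\gamma(f)/\delta\in I$;
\item[(ii)] in any case, some element of $I$ has the same first component as $\Psi_\gamma(U'^2f)/\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: from a chord to a finger.}
Fix a chord $\gamma$, an integer $n\ge1$ and an elementary element $f=x(Z_1)\cdots x(Z_p)$.

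The diagram $X_{2n}y$ has three ends. Two are joined by an arc. The third leads to a vertex on an unknotted, untwisted annulus $O$, formed by the lower arc of $X_{2n}$. Attach successively $Z_1,\dots,Z_p$ and a second copy of $X_{2n}$, each time along two ends which are not joined by the arc. At every stage we again have one arc, and one band leading to $O$. At the last stage the arc is the upper arc of $X_{2n}$, so it is unknotted, untwisted and split from $O$.

Put this diagram in a small ball in place of the vertex $o'$, the arc replacing the piece of band of $\Sigma$. Then $\gamma$ is prolonged to a stem from $o$ to $O$, and this defines a finger.

Suppose that the stem has colour $\mu\in\{A,S,\Lambda\}$. Since rotation acts trivially on $\cV_\mu$, the tangles $Z_i$ act as $f$ on $\cV_\mu$, between two linear maps given by the copies of $X_{2n}$. If $O$ and the last arc also have colour $\mu$, the whole diagram acts on the vertex by $x(X_{2n})^2f$.

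\medskip

\emph{Step 2: twisting.}
Take finitely many triples $(\gamma_j,n_j,f_j)$. By general position, make the chords and the small balls of Step 1 disjoint for different $j$, and form all the fingers. For $M\ge0$, insert
\begin{itemize}
\item $M$ full twists on the family of all bands passing through $B_i$, and $-M$ full twists on the original piece of $b_i$ alone, for each $i$;
\item $k(\gamma_j)M$ full twists on the pair of bands of the $j$-th finger, for each $j$.
\end{itemize}
Up to isotopy this changes only the stems. So the resulting surface $\Sigma_M$ is obtained from $\Sigma$ by fingers.

Expand $\langle\Sigma_M\rangle$ by isotypic projectors. Let $\lambda_i$ be the colour of the $i$-th band, $\mu_j$ the type of the pair of bands of the $j$-th finger, and $\nu_i$ the type of the family in $B_i$. We get a finite sum of terms, each a coefficient independent of $M$ times the $M$-th power of
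\begin{equation}\label{mono}
\prod_j\theta_{\mu_j}^{k(\gamma_j)}\ \prod_i\theta_{\nu_i}/\theta_{\lambda_i}.
\end{equation}

Let $T=\{j:\mu_j\ne\one\}$. If no $\gamma_j$ with $j\in T$ crosses $B_i$, the coefficient vanishes unless $\nu_i=\lambda_i$. For each of the other balls, $|\nu_i|-|\lambda_i|\ge-2$. If $T\neq\emptyset$, there are at most $\sum_{j\in T}k(\gamma_j)-(|T|-1)$ of these balls, because every chord crosses $B_1$. Since $|\mu_j|\ge2$ for $j\in T$, the degree of \eqref{mono} in $a$ is then at least $2(|T|-1)$.

Hence all terms tend to zero, except those of two kinds:
\begin{itemize}
\item $T=\emptyset$;
\item $T=\{j\}$, with $|\mu_j|=2$, and with $\nu_i=\one$ and $\lambda_i=\mu_j$ for each ball crossed by $\gamma_j$.
\end{itemize}
For both kinds, \eqref{mono} equals $1$.

On a finger whose bands have colour $\lambda$, the projector onto $\one$ is $d_\lambda^{-1}\mathrm{cup}\circ\mathrm{cap}$. The two halves of the finger then retract, and the freed annulus contributes $d_\lambda$. So this projector erases the finger. The terms of the first kind thus add up to $\langle\Sigma\rangle$, and those of the second kind involve one finger only:
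\begin{equation}\label{add}
\lim_{M\to\infty}\langle\Sigma_M\rangle=\langle\Sigma\rangle+\sum_j\Phi_{\gamma_j,n_j}(f_j).
\end{equation}

To describe $\Phi_{\gamma,n}(f)$, write the projector onto $\mu$ in $\lambda\otimes\lambda$ as $d_\mu$ times a sum over pairs of dual vertices joined by a band of colour $\mu$. Stretch this band along the whole stem. In each crossed ball, the projector onto $\nu_i=\one$ is $d_\mu^{-1}\mathrm{cup}\circ\mathrm{cap}$. By Step 1, $f$ enters only through its action on $\cV_\mu$. Therefore $\Phi_{\gamma,n}$ extends to a continuous additive map $\cK\to\FF\times\FF$. It is $\cR$-linear, since the bar fixes $\cR_Y$.

If $o$ and $o'$ lie on crossed bands, these bands have colour $\mu$, and
\begin{equation}\label{phi}
\Phi_{\gamma,n}(f)=\Psi_\gamma\big(x(X_{2n})^2f\big).
\end{equation}
In the first component \eqref{phi} holds for every chord. Indeed $\Hom(\one,A)=0$, so the bands containing $o$ and $o'$ must have colour $A$.

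\medskip

\emph{Step 3: the ideal.}
Let $I$ be the closure of the $\cR$-module $\sum_{\gamma,n}\Phi_{\gamma,n}(\cK)/\delta$. By \eqref{add} and Proposition \ref{dense}, $(\hat P,\hat Y)(\partial\Sigma)+I\subset\cS$. Since $\cS\subset\cR$, the module $I$ is an ideal of $\cR$.

Assertion (ii) is \eqref{phi} with $n=1$. In case (i), take $n=1$, and also let $n\to\infty$ using Lemma \ref{values}(ii). We find that $I$ contains $\Psi_\gamma(U'^2\cK+U^2\cK)/\delta$. But $U'-U\in r+h\cO[[h]]$ is a unit, so $U'^2\cK+U^2\cK=\cK$.
\end{proof}

\section{Three chords}\label{three}

\begin{proposition}\label{unit}
$I=\cR$, and hence $\cS=\cR$.
\end{proposition}

\begin{proof}
Let $\Sigma^-$ be $\Sigma$ without the crossed bands. We first note that, once the abstract surface $\Sigma^\gamma$ is fixed, every embedding of it which extends that of $\Sigma^-$ comes from a chord, up to isotopy.

Indeed, consider the halves of the crossed bands, with their U-turns in the balls $B_i$, and two short end segments of $\gamma$. They form trees, each attached to $\Sigma^-$ at one place. An ambient isotopy fixing $\Sigma^-$ brings any embedding of these trees to the given one. The remaining segments of $\gamma$ are arbitrary framed arcs. They can be pushed off the balls by general position, since a crossed ball is a neighbourhood of a short arc from the cap to the cup.

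\medskip

The first two chords cross $B_1,\dots,B_{2g}$ in this order. They enter $B_i$ from the side of the foot $2g+i$ if $i$ is odd, and from the side of the foot $i$ if $i$ is even. In $\Sigma^\gamma$ the beginning of the chord leads to the foot $2g+1$, and its end to the foot $4g$. The other feet are joined in $2g-1$ adjacent pairs:
$$(1,2),(3,4),\dots,(2g-1,2g),\qquad(2g+2,2g+3),\dots,(4g-2,4g-1).$$
In both cases we choose the edges on which $o$ and $o'$ lie so that $\Sigma^\gamma$ is planar, and we embed it in the plane. A band of colour $\mu$ which joins adjacent feet and carries no vertex can be removed. This gives the factor $\cl(\pi_\mu)=d_\mu/\delta$.

\medskip

\emph{First chord.}
Put $o$ on $b_{2g}$ near the foot $4g$, and $o'$ on $b_1$ near the foot $2g+1$. After removing the $2g-1$ small loops, we are left with $o$ and $o'$ joined by three bands. So
$$\Psi_\gamma(f)=\delta^{1-2g}\sum_\mu\operatorname{tr}(f|\cV_\mu).$$
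The second component of $\Psi_\gamma(h)/\delta$ is $az\,\delta_Y^{-2g}$. Since $az\delta_Y=a^2+az-1$ is a unit of $\cR_Y$, the image of $I$ in $\cR_Y$ contains $(az)^{2g+1}$.

\medskip

\emph{Second chord.}
Put $o$ on $b_2$ near the foot $2$, and $o'$ on $b_1$ near the foot $1$. Remove the $2g-2$ small loops. Now $o$ is joined to the feet $2$ and $2g+1$, the vertex $o'$ is joined to the feet $4g$ and $1$, and $o$ is joined to $o'$. Splitting the disc into two trivalent vertices, we see a cycle of two bigons.

In the HOMFLY theory, with $f=1$, the sum of its values is
$$\sum_\alpha(y,y^\alpha)(y_\alpha,y)/d_A=(y,y)/d_A.$$
Expanding the projectors gives $(y,y)=d_A(\delta_P-2/\delta_P)$. So the first component of $\Psi_\gamma(1)/\delta$ is
$$\delta_P^{-2g}\,\frac{\delta_P^2-2}{\delta_P^2-1}.$$
This is $z^{2g}$ times a unit of $\cR_P$. Thus the image of $I$ in $\cR_P$ contains $z^{2g}$.

\medskip

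\emph{Third chord.}
This one crosses only $B_1$. The connected surface $\Sigma^-$ has two boundary circles $C$ and $C'$, one through each foot of $b_1$. Some band $b$ of $\Sigma^-$ has one edge on each, since otherwise all the boundary arcs of the disc would lie on the same circle. Put $o$ on the edge of $b$ in $C$ and $o'$ on the edge in $C'$. Choose the direction in $B_1$ so that $\Sigma^\gamma=\Sigma^-\cup\eta\cup\eta'$, where the band $\eta$ has both ends on $C$ and $\eta'$ has both ends on $C'$.

By Kinoshita's theorem \cite{Ki}, any three knot types are the three cycles of some theta-curve. So we can choose the core of $\eta$ in such a way that the two new cycles of $C\cup\eta$ are unknotted. If this arc pierces $\Sigma^-$, slide the intersection points along $\Sigma^-$ and off it across $C'$. This does not change the theta-curve. Do the same for $\eta'$, sliding across $C$. Then $\partial\Sigma^\gamma$ consists of four unknotted circles.

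We now compute orders at $z=0$ in the HOMFLY theory, using (S1). In the expansion of $\pi_A=1-e/\delta$, each $e$ cuts a band. It changes the number of boundary circles by $\pm1$ and brings a factor $1/\delta$. So the bound on the order of the pole never increases, and it drops by $2$ if the edges of the band lie on different circles.

In $\Sigma^\gamma$ the edges of $\eta$, of $\eta'$ and of each segment of $b$ do lie on different circles. Hence, for some integer $i$,
$$\langle\Sigma^\gamma;y,y\rangle=a^i\delta_P^4+O(z^{-2}).$$
Replacing $y$ by $\kappa y$ reverses the cyclic order at a vertex. Abstractly, this moves an end of $\eta$ or $\eta'$ to the other edge of $b$. That band then joins $C$ to $C'$, and the surface has only two boundary circles. So the three other values on the basis $y,\kappa y$ are $O(z^{-2})$.

In the same way $(y,\kappa y)=O(z^{-1})$, while $(\kappa y,\kappa y)=(y,y)$. The inverse of the Gram matrix is thus $\delta_P^{-3}(\mathrm{Id}+O(z^2))$. Therefore the first component of $\Psi_\gamma(1)/\delta$ is a rational function of $a$ and $z$ of the form $a^i+O(z^2)$.

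Apply Proposition \ref{ideal}(ii) with $f=(1-h)^{-2}(1-h^2)^{-2}$. We get an element of $I$ whose first component is $(1+z^2)^2$ times this rational function. Clearing denominators shows that, as a series in $\cR_P$, it equals $a^i$ at $z=0$. So does the second component, since $I\subset\cR$.

\medskip

\emph{Conclusion.}
The ring $\cR$ projects onto $\cR_P$ and onto $\cR_Y$, so the images of $I$ are ideals. The first contains a power of $z^2$ and an element congruent to a unit modulo $z^2$. The second contains a power of $az$ and an element congruent to a unit modulo $az$. Both are therefore unit ideals. Choose $\xi,\xi'\in I$ with first, respectively second, component $1$. Then $(1-\xi)(1-\xi')=0$, so $1\in I$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Take for $\Sigma$ a Seifert surface of minimal genus for $K_0$. Since $(F,G)\in\cR=\cS$, some surface obtained from $\Sigma$ by fingers has a boundary $K$ satisfying 3). Lemma \ref{ribbon} gives 1), the equality of the Seifert forms, and $g_3(K)\le g_3(K_0)$. By Zemke's theorem \cite{Ze}, a ribbon concordance from $K_0$ to $K$ implies $g_3(K_0)\le g_3(K)$.
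\end{proof}

\section{Relationships between $g_3$, $g_4$, $e_P$ and $e_Y$}

\begin{proof}[Proof of Corollary \ref{geo}]
The conditions are clearly necessary. Conversely, let $(g,s,p,q)$ satisfy them. Let $K_0$ be the connected sum of $s$ positive trefoils and $g-s$ copies of the ribbon knot $6_1$. It has genus $g$, and its signature shows that its slice genus is $s$. Take $F=a^{p+1}z^2$. Take $G=a^{q+1}z^2$ if $q$ is odd and $G=a^{q+1}z$ if $q$ is even. Apply the Theorem with $N>\max(p,q)+1$.
\end{proof}

\begin{corollary}
For every $n$ there is a ribbon knot of genus one, with Alexander polynomial $1$, such that the two sides of b), and also those of c), differ by more than $n$ for every Legendrian representative.
\end{corollary}

\begin{proof}
We may assume $n\ge0$. Apply Proposition \ref{unit} to a surface of genus one bounded by the unknot, and approximate $(0,0)$. By Lemma \ref{ribbon} we get a ribbon knot of genus at most one, with Alexander polynomial $1$ and with $e_P,e_Y\ge n$. It is non-trivial because $e_P\ne-1$. By a), $tb+|rot|\le-1$.
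\end{proof}

\begin{remark}
Morton's inequality $e_P\le2g_3-1$ thus fails by any amount in genus one. Since $K_0$ is arbitrary in the Theorem, $e_P$ and $e_Y$ are also independent of all concordance invariants, such as those of \cite{Pl,Sh}. Taking mirror images gives the same statements for the highest terms in $a$.
\end{remark}

\begin{question}
The proof controls only one end of the polynomials. Which pairs $(\hat P,\hat Y)$ are realized exactly by knots of genus one?
\end{question}

\end{document}
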